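\documentclass[a4paper,10pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[hmargin=2.5cm,vmargin=3.5cm]{geometry}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rmk}[defn]{Remark}
\theoremstyle{plain}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{lem}[defn]{Lemma}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathfrak{F}}
\newcommand{\cone}{\mathfrak{C}}
\newcommand{\LL}{\mathrm{L}}
\newcommand{\MM}{\mathrm{M}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\tr}{{}^{\mathrm{t}}}

\title[The FBI characterization of Gevrey vectors]{A short proof of the FBI characterization of Gevrey vectors on hypo-analytic structures}
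\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of N. Braun Rodrigues that characterizes Gevrey vectors on hypo-analytic structures by the decay of the FBI transform on the real structure bundle. This bundle is maximally real in complex phase space, so the maximum principle carries the decay from the transform to its derivatives. No almost analytic extension theorem and no inversion formula over the whole bundle are needed.
\end{abstract}

\maketitle

\section{Introduction}

In 1983 M. S. Baouendi, C. H. Chang and F. Treves \cite{BCT} introduced hypo-analytic structures, together with an FBI transform whose exponential decay detects hypo-analyticity. Such a structure is in general only smooth, so Gevrey regularity has to be measured by iterating its vector fields. The resulting Gevrey vectors were studied in 2000 by P. Caetano \cite{Caetano}. In 2020 N. Braun Rodrigues \cite{BR} considered the associated system $\LL_ju=f_j$, where the $f_j$ are Gevrey-$s$ vectors. He proved that a solution $u$ is a Gevrey-$s$ vector exactly when, locally,
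\[
|\FF[\chi u](t;z,\zeta)|\leq Ce^{-\epsilon|\zeta|^{1/s}}
\]
for $(z,\zeta)$ in the real structure bundle, $\chi$ being a cut-off function.

In \cite{BR} the necessity of this estimate comes from Caetano's almost analytic extension theorem and a contour deformation that produces four integrals. For the sufficiency, the structure is extended to all $x\in\R^m$, and the classical inversion formula, an integral over one fiber, is used to derive a second one, an integral over the whole bundle. The latter is split into three regions. Two of them are shown to give holomorphic functions, and the third is estimated with Fa\`a di Bruno's formula. The theorem was later extended to Denjoy--Carleman classes on maximally real submanifolds \cite{dSBR}, and to Gevrey wave front sets on real-analytic structures \cite{BR2}. Both works use almost analytic extensions, and \cite{BR2} again relies on the second inversion formula.

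Our proof stays with the integral over one fiber. The transform turns the vector fields $\MM_j$ of the structure into $\partial/\partial z_j$, so this integral bounds $\MM^\alpha u$ as soon as $\partial_z^\alpha\FF[\chi u]$ decays. The obstacle is that moving $z$ with $\zeta$ fixed takes us off the bundle, where no decay is assumed. But the bundle is a maximally real submanifold of $\CC^{2m}$, and $\FF[\chi u]$ is holomorphic and $O(e^{C|\zeta|})$. A Bernstein inequality therefore shows that $k$ derivatives cost only a factor $C^k(1+|\zeta|+k)^k$, and integration in $\zeta$ gives $k!^s$. This replaces the extension of the structure, the second inversion formula, the three regions and the combinatorics. For the necessity we use one Taylor polynomial and the fundamental theorem of calculus.

The ingredients have precedents. Bernstein inequalities on generic submanifolds follow from the Lipschitz continuity of extremal functions, which A. Sadullaev and A. Zeriahi \cite{SZ} proved with analytic discs; see also \cite[Theorem 3.13]{MV}. We prove the version we need directly, with a barrier of the kind used in boundary gradient estimates for elliptic equations. Maximally real submanifolds of complex phase space are familiar from the Helffer--Sj\"ostrand theory (see \cite[Section 3]{GZ}). Truncating a Taylor series near its smallest term is the idea behind almost analytic extensions \cite{Dynkin}, \cite[Section 8.4]{Hormander}. Inversion over one fiber is classical with a Gaussian convergence factor \cite[Chapter IX]{Treves}. So as not to quote it, we prove it with an Abel factor, which makes the kernel explicit, and pass to the limit as in the Baouendi--Treves approximation formula \cite{BT}.

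Section \ref{sec:prelim} fixes the setting, and Section \ref{sec:main} contains the theorem and its proof. We do not revisit the application to propagation of singularities given in \cite{BR}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Locally integrable structures and Gevrey vectors}

Let $\mathcal{V}$ be a locally integrable structure of rank $n$ on an open subset of $\R^{m+n}$, for instance the one underlying a hypo-analytic structure. Near a given point we take coordinates $(x,t)\in U=V\times W$ vanishing at that point, where $V\subset\R^m$ and $W\subset\R^n$ are open balls centered at the origin, and first integrals
\[
Z(x,t)=x+i\phi(x,t).
\]
Here $\phi:U\to\R^m$ is smooth and, for some $0<\mu<1$,
\begin{equation}\label{eq:lip}
|\phi(x,t)-\phi(x',t)|\leq\mu|x-x'|.
\end{equation}
Let $\MM_1,\dots,\MM_m,\LL_1,\dots,\LL_n$ be the frame dual to $\dd Z_1,\dots,\dd Z_m,\dd t_1,\dots,\dd t_n$. These vector fields commute, the $\LL_j$ span $\mathcal{V}$, and the $\MM_j$ involve only derivatives in $x$.

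\begin{defn}
Let $s\geq1$. A smooth function $u$ on an open set $U_0\subset U$ is a \emph{Gevrey-$s$ vector} if on each compact subset of $U_0$ there is a constant $C$ such that
\[
|\LL^\beta\MM^\alpha u|\leq C^{|\alpha|+|\beta|+1}\alpha!^s\beta!^s,\qquad\alpha\in\mathbb{Z}_+^m,\ \beta\in\mathbb{Z}_+^n.
\]
\end{defn}

For fixed $t$ and $v\in\mathcal{E}'(V)$ we write $\int v\,\dd Z=\langle v,\det Z_x\rangle$. Since $\dd v=\sum_j\MM_jv\,\dd Z_j$ on $V$, Stokes' theorem gives $\int\MM_jv\,\dd Z=0$. Hence, if $g$ is holomorphic near $z-Z(\supp v,t)$,
\begin{equation}\label{eq:commute}
\frac{\partial}{\partial z_j}\int g(z-Z)\,v\,\dd Z=\int g(z-Z)\,\MM_jv\,\dd Z.
\end{equation}

\subsection{The real structure bundle}

The real structure bundle of $Z(V,t)$ is
\[
\R\mathrm{T}'_t=\{(Z(x,t),\zeta):x\in V,\ \zeta\in\Gamma_{x,t}\},\qquad\Gamma_{x,t}=\tr Z_x(x,t)^{-1}\R^m.
\]
The imaginary part of $\tr Z_x(\xi+i\eta)$ is $\eta+\tr\phi_x\xi$. Thus $\Gamma_{x,t}=(\Id-i\,\tr\phi_x(x,t))\R^m$, and $\R\mathrm{T}'_t$ is the zero set of the $\R^{2m}$-valued map
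\begin{equation}\label{eq:rho}
\rho_t(x+iy,\xi+i\eta)=\big(y-\phi(x,t),\ \eta+\tr\phi_x(x,t)\xi\big).
\end{equation}
The matrix of its holomorphic derivatives,
\[
\partial\rho_t=\frac{1}{2i}\begin{pmatrix}\Id-i\phi_x&0\\ *&\Id+i\,\tr\phi_x\end{pmatrix},
\]
is invertible because $\|\phi_x\|\leq\mu<1$. In other words, $\R\mathrm{T}'_t$ is maximally real in $\CC^{2m}$.

Fix $\kappa\in(\mu,1)$ and let $\cone=\{\zeta\in\CC^m:|\Im\zeta|<\kappa|\Re\zeta|\}$. This cone contains $\Gamma_{x,t}\setminus0$ and all nonzero chords $Z(x,t)-Z(x',t)$. We write $\br{\zeta}^2=\zeta\cdot\zeta=\sum\zeta_j^2$, and $\br{\zeta}$ is the principal square root. With $\gamma=\sqrt{(1-\kappa^2)/(1+\kappa^2)}$ we have
\begin{equation}\label{eq:cone}
\Re(\br{\zeta}^2)\geq\gamma^2|\zeta|^2,\qquad\gamma|\zeta|\leq\Re\br{\zeta}\leq|\br{\zeta}|\leq|\zeta|,\qquad\zeta\in\cone.
\end{equation}

If $f$ is holomorphic and $O((1+|\zeta|)^{-m-1})$ in $\cone$, and $A=\Id+iS$ with $S$ real and $\|S\|\leq\mu$, then
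\begin{equation}\label{eq:rotate}
\int_{A\R^m}f(\zeta)\,\dd\zeta:=\int_{\R^m}f(A\xi)\det A\,\dd\xi=\int_{\R^m}f(\xi)\,\dd\xi.
\end{equation}
Indeed, the matrices in the convex open set $\|\Re A-\Id\|+\|\Im A\|<\kappa$ map $\R^m\setminus0$ into $\cone$, with $|A\xi|\geq(1-\kappa)|\xi|$. On this set the middle integral is holomorphic in $A$, and for real $A$ it equals the last one by a change of variables.

\subsection{The FBI transform}

For $w\in\CC^m$ and $\zeta\in\cone$ put
\[
\Phi(w,\zeta)=i\zeta\cdot w-\br{\zeta}\br{w}^2,\qquad K(w,\zeta)=e^{\Phi(w,\zeta)}\Big(1+i\,\frac{w\cdot\zeta}{\br{\zeta}}\Big).
\]
The last factor is the Jacobian determinant of $\zeta\mapsto\zeta+i\br{\zeta}w$. As in \cite{BR}, we take the chart to be \emph{well positioned}: for some $c>0$,
\begin{equation}\label{eq:well}
\Re\Phi(w,\zeta)\leq-c|\zeta||w|^2\qquad\text{if }w=Z(x,t)-Z(x',t),\ \zeta\in\Gamma_{x,t}\setminus0.
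\end{equation}
Conditions \eqref{eq:lip} and \eqref{eq:well} are all that we ask of the chart. They are the usual normalization, obtained by choosing $\phi(x,0)=O(|x|^3)$ and shrinking $U$ (see \cite[Chapter IX]{Treves}).

\begin{defn}
The FBI transform of $v\in\mathcal{C}^\infty(W;\mathcal{E}'(V))$ is
\[
\FF[v](t;z,\zeta)=\int K(z-Z(x',t),\zeta)\,v(x',t)\,\dd Z(x',t).
\]
\end{defn}

It is holomorphic in $(z,\zeta)\in\CC^m\times\cone$, and by \eqref{eq:commute}
\begin{equation}\label{eq:dF}
\partial_z^\alpha\FF[v]=\FF[\MM^\alpha v].
\end{equation}
Let $u\in\mathcal{C}^\infty(W;\mathcal{D}'(V))$ and $\chi\in\mathcal{C}_c^\infty(V)$. For $t$ in a compact subset of $W$, the Banach--Steinhaus theorem bounds $|\langle u(\cdot,t),\chi g\rangle|$ by a fixed multiple of $\|\chi g\|_{\mathcal{C}^q}$, for some $q$. So for such $t$, for bounded $z$ and for $\zeta\in\cone$,
\begin{equation}\label{eq:order}
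|\FF[\chi u](t;z,\zeta)|\leq C(1+|\zeta|)^q\sup_{x'\in\supp\chi}e^{\Re\Phi(z-Z(x',t),\zeta)}\leq e^{C'(1+|\zeta|)}.
\end{equation}

\section{The FBI characterization of Gevrey vectors}\label{sec:main}

We begin with inversion over one fiber. Here $t$ is fixed and omitted from the notation.

\begin{prop}\label{prop:inversion}
For $v\in\mathcal{E}'(V)$ and $\delta>0$ let
\[
T_\delta v(x)=(2\pi)^{-m}\int_{\Gamma_x}e^{-\delta(1+\delta)\br{\zeta}}\,\FF[v](Z(x),\zeta)\,\dd\zeta.
\]
Then $T_\delta v\to v$ in $\mathcal{D}'(V)$ as $\delta\to0^+$.
\end{prop}

\begin{proof}
Let $P(w)=c_m(1+\br{w}^2)^{-(m+1)/2}$ be the Poisson kernel, normalized by $\int_{\R^m}P=1$, and let
\[
R_\delta(w)=(1+\delta)\big((1+\delta)^2+\br{w}^2\big)^{-(m+1)/2},\qquad\tau=\delta(1+\delta).
\]
We claim that for every chord $w=Z(x)-Z(x')$,
\begin{equation}\label{eq:kernel}
(2\pi)^{-m}\int_{\Gamma_x}e^{-\tau\br{\zeta}}K(w,\zeta)\,\dd\zeta=\delta^{-m}P(w/\delta)R_\delta(w)=:E_\delta(w).
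\end{equation}
Recall the Fourier integrals for the Poisson and conjugate Poisson kernels \cite[Chapters I and VI]{SW}: for $a>0$ and $w\in\R^m$,
\[
(2\pi)^{-m}\int_{\R^m}e^{i\xi\cdot w-a|\xi|}\Big(1,\frac{i\xi}{|\xi|}\Big)\dd\xi=\frac{c_m\,(a,-w)}{(a^2+|w|^2)^{(m+1)/2}}.
\]
Take $a=\tau+|w|^2$. Then $a-|w|^2=\delta(1+\delta)$ and $a^2+|w|^2=(\delta^2+|w|^2)((1+\delta)^2+|w|^2)$. This gives \eqref{eq:kernel} for real $w$, with $\R^m$ in place of $\Gamma_x$.

Now let $w$ range over any ball of $\CC^m$ centered at the origin. If $\delta$ is large, the integrand decays exponentially in $\cone$ and both sides are holomorphic in $w$. So the identity holds on that ball, and \eqref{eq:rotate} replaces $\R^m$ by $\Gamma_x$. Finally, if $w=Z(x)-Z(x')$, then $K(w,\cdot)$ is bounded on $\Gamma_x$ by \eqref{eq:well}. By \eqref{eq:cone} both sides of \eqref{eq:kernel} are then real-analytic in $\delta>0$, and the claim follows.

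The integrand in \eqref{eq:kernel} and its $x'$-derivatives decay exponentially in $\zeta$, so we may pair with $v$ and get
\[
T_\delta v(x)=\int E_\delta(Z(x)-Z(x'))\,v(x')\,\dd Z(x').
\]
For $\psi\in\mathcal{C}_c^\infty(V)$ the substitution $x'=x-\delta y$ gives
\[
T_\delta\psi(x)=\int P(w_\delta)R_\delta(\delta w_\delta)\,(\psi\det Z_x)(x-\delta y)\,\dd y,\qquad w_\delta=\frac{Z(x)-Z(x-\delta y)}{\delta}.
\]
By \eqref{eq:cone} the integrand is at most $C(1+|y|)^{-m-1}$ in modulus. It tends to $\psi(x)P(Z_x(x)y)\det Z_x(x)$ locally uniformly in $(x,y)$, so \eqref{eq:rotate} shows that $T_\delta\psi\to\psi$ locally uniformly. By \eqref{eq:commute}, $T_\delta$ commutes with the $\MM_j$, and the convergence therefore holds in $\mathcal{C}^\infty(V)$. Since $E_\delta$ is even,
\[
\int(T_\delta v)\,\psi\,\dd Z=\int v\,(T_\delta\psi)\,\dd Z\longrightarrow\int v\,\psi\,\dd Z.\qedhere
\]
\end{proof}

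The following is the main theorem of \cite{BR} (Theorem 3.6 in the preprint of June 2020).

\begin{thm}\label{thm:main}
In the chart $U=V\times W$ above, let $s\geq1$ and let $u\in\mathcal{C}^\infty(W;\mathcal{D}'(V))$ satisfy $\LL_ju=f_j$, $j=1,\dots,n$, where the $f_j$ are Gevrey-$s$ vectors on $U$. Call $\chi\in\mathcal{C}_c^\infty(V)$ a cut-off if $0\leq\chi\leq1$ and $\chi\equiv1$ near the origin. The following conditions are equivalent.
\begin{enumerate}
\item $u$ is a Gevrey-$s$ vector on $V_0\times W_0$, for some open balls $V_0\subset V$ and $W_0\subset W$ containing the origin.
\item There is an open ball $V_1\Subset V$, centered at the origin, with the following property. For every cut-off $\chi\in\mathcal{C}_c^\infty(V_1)$ there are open balls $\widetilde V\subset V_1$ and $\widetilde W\subset W$, centered at the origin, and $C,\epsilon>0$ such that
\begin{equation}\label{eq:decay}
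|\FF[\chi u](t;Z(x,t),\zeta)|\leq Ce^{-\epsilon|\zeta|^{1/s}},\qquad(x,t)\in\widetilde V\times\widetilde W,\ \zeta\in\Gamma_{x,t}\setminus0.
\end{equation}
\item For every cut-off $\chi\in\mathcal{C}_c^\infty(V)$ there are open balls $\widetilde V\subset V$ and $\widetilde W\subset W$, centered at the origin, and $C,\epsilon>0$ such that \eqref{eq:decay} holds.
\end{enumerate}
\end{thm}

The proof needs one lemma, a Bernstein inequality on maximally real submanifolds.

\begin{lem}\label{lem:bernstein}
Let $B\subset\CC^d$ be the closed ball with center $p$ and radius $r$, and let $\rho:B\to\R^d$ be a $\mathcal{C}^2$ map with $\rho(p)=0$. Suppose that $\partial\rho=(\partial\rho_j/\partial z_k)$ is invertible, and that $(\partial\rho)^{-1}$ and the first and second derivatives of $\rho$ are bounded by $H$ on $B$. Let $\lambda>0$ and let $g$ be holomorphic near $B$, with
\[
|g|\leq e^\lambda\ \text{ on }B,\qquad|g|\leq1\ \text{ on }B\cap\{\rho=0\}.
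\]
Then $|\partial^\alpha g(p)|\leq C^{|\alpha|}(\lambda+|\alpha|)^{|\alpha|}$ for all $\alpha\in\mathbb{Z}_+^d$, where $C$ depends only on $d$, $r$ and $H$.
\end{lem}

\begin{proof}
All constants below depend only on $d$, $r$ and $H$. Let $\ell=|\rho|$. Given an interior point $a$ of $B$ with $\rho(a)\neq0$, put $\nu=\rho(a)/\ell(a)$ and $\theta=\frac12\partial\rho(a)^{-1}\nu$. For small $\sigma\in\CC$, Taylor's formula gives
\[
\rho(a+\sigma\theta)=(\ell(a)+\Re\sigma)\,\nu+O(|\sigma|^2),\qquad\text{hence}\qquad\ell(a+\sigma\theta)=\ell(a)+\Re\sigma+O(|\sigma|^2).
\]
The function $\ell$ is $\mathcal{C}^2$ near $a$. So along this complex line, at $\sigma=0$, its gradient and Laplacian satisfy $|\nabla_\sigma\ell|=1$ and $|\Delta_\sigma\ell|\leq C_0$. We choose $C_0$ so that also $4|\theta|^2\leq C_0$. Decrease $r$ so that $2C_0\ell\leq1$ on $B$, and set
\[
b=\ell-2C_0\ell^2+|z-p|^2.
\]
Then $|z-p|^2\leq b\leq C_1|z-p|$ on $B$. Along the line above, at $\sigma=0$,
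\[
\Delta_\sigma b=(1-4C_0\ell)\Delta_\sigma\ell-4C_0+4|\theta|^2\leq-2C_0<0.
\]

The function $|g|e^{-\lambda b/r^2}$ is at most $1$ on $\partial B$ and on $\{\rho=0\}$. If its maximum on $B$ exceeded $1$, it would be attained at an interior point $a$ with $\rho(a)\neq0$ and $g(a)\neq0$. Along the line through $a$ the function $\log|g|$ is harmonic near $a$, so $\log|g|-\lambda b/r^2$ would have positive Laplacian at a maximum, which is impossible. Therefore
\[
|g(z)|\leq e^{C_1\lambda|z-p|/r^2},\qquad z\in B.
\]
Let $k=|\alpha|\geq1$ and $R=rk/(\sqrt d\,(\lambda+k))$. On the polydisc with center $p$ and radii $R$ we have $|g|\leq e^{C_1k/r}$. Cauchy's inequality gives $|\partial^\alpha g(p)|\leq(k/R)^ke^{C_1k/r}=C^k(\lambda+k)^k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The implication $(3)\Rightarrow(2)$ is trivial. Below, $C$ may change from line to line, but it never depends on $x$, $t$, $\zeta$ or the order of differentiation.

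\medskip
\noindent$(1)\Rightarrow(3)$. Let $\chi$ be a cut-off, and shrink $V_0$ so that $\chi\equiv1$ on $V_0$. Take balls $\widetilde V\Subset V_0$ and $\widetilde W\Subset W_0$ centered at the origin. Choose $r_0>0$ and $\psi\in\mathcal{C}_c^\infty(V_0)$ with $\psi\equiv1$ within distance $r_0$ of $\widetilde V$. Fix $(x,t)\in\widetilde V\times\widetilde W$ and $\zeta\in\Gamma_{x,t}\setminus0$, and write $z=Z(x,t)$ and $\lambda=|\zeta|$. By \eqref{eq:order} we may assume $\lambda\geq1$. By \eqref{eq:order} and \eqref{eq:well},
\[
|\FF[(\chi-\psi)u](t;z,\zeta)|\leq C\lambda^qe^{-cr_0^2\lambda},
\]
so it remains to estimate $\FF[\psi u](t;z,\zeta)$.

Let $\theta=i\bar\zeta/\lambda$, so that $|\theta|=1$ and $i\zeta\cdot\theta=-\lambda$. For $w=z-Z(x',t)$ and $0\leq\sigma\leq\sigma_0:=c/(2c+4)$, condition \eqref{eq:well} and the inequality $2\sigma|w|\leq c|w|^2/2+2\sigma^2/c$ give
\begin{equation}\label{eq:shift}
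\Re\Phi(w+\sigma\theta,\zeta)\leq-\lambda\big(c|w|^2+\sigma-2\sigma|w|-\sigma^2\big)\leq-\frac\lambda2\big(c|w|^2+\sigma\big).
\end{equation}
Let $D=\sum_j\theta_j\MM_j$. By (1) there is $H$, independent of $\theta$, such that $|D^ku|\leq H^{k+1}k!^s$ on $\supp\psi\times\widetilde W$. Decrease $\sigma_0$ so that $\sigma_0H\leq1/e$, and put $N=\lceil\lambda^{1/s}\rceil$ and $h=\sigma_0N^{1-s}$. On the same set,
\begin{equation}\label{eq:terms}
\frac{h^k}{k!}|D^ku|\leq H(hHN^{s-1})^k\leq He^{-k},\qquad0\leq k\leq N.
\end{equation}
For $0\leq\sigma\leq h$ define
\[
u_\sigma=\sum_{k=0}^{N-1}\frac{(-\sigma)^k}{k!}D^ku,\qquad I(\sigma)=\FF[\psi u_\sigma](t;z+\sigma\theta,\zeta).
\]
Then $|u_\sigma|\leq2H$ on $\supp\psi\times\widetilde W$. By \eqref{eq:dF}, $I'(\sigma)$ is the transform of $(\partial_\sigma+D)(\psi u_\sigma)$, and the sum telescopes:
\[
I'(\sigma)=\FF\Big[u_\sigma D\psi+\frac{(-\sigma)^{N-1}}{(N-1)!}\,\psi D^Nu\Big](t;z+\sigma\theta,\zeta).
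\]
We have $|w|\geq r_0$ when $x'\in\supp D\psi$. So \eqref{eq:shift} and \eqref{eq:terms} yield
\[
|\FF[\psi u](t;z,\zeta)|=|I(0)|\leq|I(h)|+\int_0^h|I'(\sigma)|\,\dd\sigma\leq C\big(e^{-\lambda h/2}+e^{-cr_0^2\lambda/2}+e^{-N}\big).
\]
Since $\lambda^{1/s}\leq N\leq2\lambda^{1/s}$, we have $\lambda h\geq2^{1-s}\sigma_0\lambda^{1/s}$, and \eqref{eq:decay} follows.

\medskip
\noindent$(2)\Rightarrow(1)$. Suppose that \eqref{eq:decay} holds for one cut-off $\chi$, with constants $C_*$ and $\epsilon$. Take balls $V_0\Subset\widetilde V$ and $W_0\Subset\widetilde W$ centered at the origin, with $\chi\equiv1$ on $V_0$. Fix $(x,t)\in V_0\times W_0$ and $\zeta\in\Gamma_{x,t}\setminus0$, and write
\[
\lambda=|\zeta|,\qquad p=(Z(x,t),\zeta/\lambda)\in\R\mathrm{T}'_t.
\]
The vector $\zeta/\lambda$ lies in the compact subset $\{|\omega|=1,\ |\Im\omega|\leq\mu|\Re\omega|\}$ of $\cone$. Hence there is $0<r\leq1/2$, independent of $x,t,\zeta$, such that for $(z,\omega)$ in the closed ball $B\subset\CC^{2m}$ with center $p$ and radius $r$, the points $\Re z$ and $\omega$ stay in fixed compact subsets of $\widetilde V$ and $\cone$. The map $\rho_t$ of \eqref{eq:rho} then satisfies the hypotheses of Lemma \ref{lem:bernstein} on $B$, with a bound independent of $x,t,\zeta$. Consider
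\[
g(z,\omega)=C_*^{-1}e^{\epsilon\lambda^{1/s}/2}\,\FF[\chi u](t;z,\lambda\omega).
\]
Since $|\omega|\geq1/2$ on $B$, \eqref{eq:decay} gives $|g|\leq1$ on $B\cap\{\rho_t=0\}$. By \eqref{eq:order}, $|g|\leq e^{C(1+\lambda)}$ on $B$. The lemma and \eqref{eq:dF} show that, for $|\alpha|=k$,
\begin{equation}\label{eq:derivatives}
|\FF[\MM^\alpha(\chi u)](t;Z(x,t),\zeta)|\leq C^{k+1}(1+\lambda+k)^ke^{-\epsilon\lambda^{1/s}/2}\leq C^{k+1}k!^se^{-\epsilon\lambda^{1/s}/4}.
\end{equation}
In the last step we used $y^k\leq(4s/\epsilon)^{sk}k!^se^{\epsilon y^{1/s}/4}$ with $y=1+\lambda+k$, and $y^{1/s}\leq1+\lambda^{1/s}+k$.

Now apply Proposition \ref{prop:inversion} to $v=\MM^\alpha(\chi u)(\cdot,t)$. Integrating \eqref{eq:derivatives} over $\Gamma_{x,t}$ gives $|T_\delta v|\leq C^{k+1}k!^s$ on $V_0$, uniformly in $\delta>0$ and $t\in W_0$. The bound passes to the distributional limit $v$. Since $v=\MM^\alpha u(\cdot,t)$ on $V_0$ and $k!\leq m^k\alpha!$, we obtain
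\[
\|\MM^\alpha u\|_{L^\infty(V_0\times W_0)}\leq C^{|\alpha|+1}\alpha!^s.
\]
If $\beta_j\geq1$ for some $j$, then $\LL^\beta\MM^\alpha u=\LL^{\beta-e_j}\MM^\alpha f_j$. So for all $\alpha$ and $\beta$ the distribution $\LL^\beta\MM^\alpha u$ is a function bounded by $C^{|\alpha|+|\beta|+1}\alpha!^s\beta!^s$ on $V_0\times W_0$. As the $\LL_j$ and $\MM_j$ form a commuting frame, all partial derivatives of $u$ are locally bounded there. Thus $u$ is smooth on $V_0\times W_0$, and it is a Gevrey-$s$ vector.
\end{proof}

\begin{rmk}
The equations $\LL_ju=f_j$ enter only in the last paragraph. Without them, the argument shows that \eqref{eq:decay} is equivalent, near the origin, to the bounds $|\MM^\alpha u|\leq C^{|\alpha|+1}\alpha!^s$. It also shows that if $u$ is a Gevrey-$s$ vector on $V_0\times W_0$ and $\chi\equiv1$ on $V_0$, then \eqref{eq:decay} holds for all $\widetilde V\Subset V_0$ and $\widetilde W\Subset W_0$.
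\end{rmk}

\end{document}
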